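\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[bookmarks=false]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{op}[theorem]{Open Problem}

\newcommand{\ot}{\mathbin{\overline{\otimes}}}
\newcommand{\cU}{\mathcal U}
\newcommand{\sU}{\mathscr U}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Products of II$_1$ factors and elementary equivalence]{Tensor products and free products of II$_1$ factors do not preserve elementary equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

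\begin{abstract}
We answer in the negative the questions of whether tensor products and free products of tracial von Neumann algebras preserve elementary equivalence. First, we find elementarily equivalent separable II$_1$ factors $M,M_1$ such that $M\ot R$ and $M_1\ot R$ are not elementarily equivalent, where $R$ is the hyperfinite II$_1$ factor. One can take $M=L({\rm SL}_9(\mathbb Z[1/2]))$. We then prove the same for the free product with any non-trivial separable Connes embeddable algebra, with $M$ an existentially closed factor. The proofs use property (T) subfactors and their bicommutants, following an approach of Chifan, Drimbe and Ioana to tensor indecomposability.
\end{abstract}

\maketitle

\section{Introduction}

Two tracial von Neumann algebras $M$ and $N$ are {\it elementarily equivalent}, written $M\equiv N$, if they have the same first order theory or, equivalently, if they admit isomorphic ultrapowers \cite{FHS14}. Boutonnet, Chifan and Ioana showed that II$_1$ factors fall into continuum many elementary equivalence classes \cite{BCI15}. More recently, property (T) has become an effective tool for separating these classes. Peterson adapted Popa's deformation/rigidity theory to ultraproducts and proved, among other results, that the free powers of an infinite tensor power of a property (T) factor have distinct theories \cite{Pe26}. Following the work of Alekseev, Liu and Thom \cite{ALT26} on commutants of Kazhdan groups, Ando and Goldbring \cite{AG26} and Alekseev and Thom \cite{AT26} showed that matrix ultraproducts are not all elementarily equivalent.

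A basic problem is whether this equivalence relation is compatible with the two standard products. Does $M\equiv M_1$ imply $M\ot N\equiv M_1\ot N$? Does it imply $M*N\equiv M_1*N$? We refer to \cite{FG23,GH23,GP23} for background. For groups, both answers are positive, by theorems of Feferman and Vaught for direct products \cite{FV59} and of Sela for free products \cite{Se10}. For tensor products of C$^*$-algebras the answer is negative, even when $N$ is abelian \cite{F+21}. The tracial setting is different: Farah and Ghasemi proved that tensoring with any type I algebra does preserve elementary equivalence \cite{FG23}. To our knowledge, the problem has remained open for tensor products with the hyperfinite II$_1$ factor $R$, and for free products.

Our first goal is to settle the tensor product problem. In Theorem \ref{tensor} we prove that $P\ot R\not\equiv P^\omega\ot R$ for all $P$ in a class of property (T) factors which includes $L({\rm SL}_9(\mathbb Z[1/2]))$. Every separable tracial von Neumann algebra embeds into a member of this class. Our second goal is to settle the free product problem. In Theorem \ref{free} we give existentially closed factors $M$ such that $M*N\not\equiv M^\omega*N$ for every Connes embeddable $N\neq\mathbb C$, for instance $N=L(\mathbb Z)$, $R$ or $L(\mathbb F_n)$. Thus the analogue of Sela's theorem fails. In both results the ultrapower can be replaced by a separable factor (Corollaries \ref{tensorsep} and \ref{freesep}).

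The starting point is the work of Chifan, Drimbe and Ioana on tensor decompositions of existentially closed factors \cite{CDI22b}. They combine the embedding universality of property (T) factors \cite{CDI22a} with spectral gap and the bicommutant property, in order to trap a tensor factor at a finite stage of an inductive limit. We use the same ingredients to trap a property (T) factor $P$ inside an ultraproduct of saturated factors, after an arbitrary isomorphism of ultrapowers. We choose $P$ so that a copy of $R$ is the relative commutant of a Kazhdan group in $P$. Saturation then forces some ultraproduct of matrix subalgebras of this copy of $R$ to be infinite dimensional in the new coordinates (Theorem \ref{overspill}). Both products detect this, because a matrix subalgebra can be conjugated into the other tensor factor, and commutes with unitaries far from its free factor. The first of these obstructions is a variant of \cite[Theorem 7.7]{CDI22b}.

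The definability of commutants with spectral gap is due to Goldbring \cite{Go18}. Describing matrix algebras of all sizes by tuples with a uniform spectral gap is an idea used by Farah, Jekel and Pi \cite{FJP23}, and bicommutants of Kazhdan groups also appear in \cite{AG26}. The auxiliary Theorem \ref{locate} is a Bass--Serre type statement of the kind proved in \cite{IPP05} and, for ultraproducts, in \cite{Pe26}. We give a full proof of the version we need.

\section{Preliminaries on von Neumann Algebras}

\subsection{Terminology}
Inclusions of tracial von Neumann algebras are unital and trace preserving. We write $\sU(M)$ for the unitary group of $M$, $E_Q$ for the conditional expectation onto $Q\subset M$, and $(\langle M,e_Q\rangle,\Tr)$ for the basic construction. Distances are taken in $\|\cdot\|_2$. For a finite tuple $x=(x_j)$ we put $\|[b,x]\|_2=\max_j\|[b,x_j]\|_2$. We will use the standard inequality
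\begin{equation}\label{avg}
\dist(b,Q'\cap M)\leq\sup_{w\in\sU(Q)}\|[b,w]\|_2,
\end{equation}
and the fact that a unitary at distance $d$ from $Q$ is within $2d$ of a unitary of $Q$.

Fix a free ultrafilter $\omega$ on $\mathbb N$. A tracial von Neumann algebra is {\it embeddable} if each of its separable subalgebras embeds into $R^\omega$. This property passes to ultraproducts. It also passes from $N$ to the corners of finite trace of $N\ot\mathbb B(\mathcal H)\ot L^\infty(0,\infty)$.

\subsection{Ultraproducts and elementary equivalence}
We refer to \cite{BBHU08,FHS14} for continuous model theory. One always has $M\equiv M^\omega$. By the Keisler--Shelah theorem, $M\equiv N$ if and only if $M^\cU\cong N^\cU$ for an ultrafilter $\cU$ on some set $I$. After taking a further ultrapower, we may and will always assume that there are $\varepsilon_i>0$ with $\lim_{\cU}\varepsilon_i=0$. All limits in $i$ are along $\cU$, and ``for most $i$'' means on a set in $\cU$.

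By \eqref{avg}, for any inclusions $Q_i\subset M_i$ we have
\begin{equation}\label{comm}
\textstyle(\prod_\cU Q_i)'\cap\prod_\cU M_i=\prod_\cU(Q_i'\cap M_i).
\end{equation}
If $Q_1\subset Q_2\subset\cdots$ generate $M$, then every finite subset of $M^\cU$ lies in $\prod_\cU Q_{n_i}$ for some $(n_i)\in\mathbb N^I$. Indeed, it suffices to approximate the $i$-th coordinates within $\varepsilon_i$.

\begin{lemma}\label{LS}
Let $M$ be a separable II$_1$ factor and $N$ a separable tracial von Neumann algebra. Let $\diamond$ denote $\ot$ or $*$. Then there is a separable II$_1$ factor $M_1\equiv M$ such that $M_1\diamond N\equiv M^\omega\diamond N$.
\end{lemma}

\begin{proof}
Every separable subalgebra of $M^\omega\diamond N$ lies in $Q\diamond N$ for some separable $Q\subset M^\omega$. The L\"owenheim--Skolem theorem therefore gives increasing sequences of separable elementary substructures $Q_k\subset M^\omega$ and $E_k\subset M^\omega\diamond N$ with $Q_k\diamond N\subset E_k\subset Q_{k+1}\diamond N$. The closures of the two unions are elementary substructures, and they have the form $M_1$ and $M_1\diamond N$.
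\end{proof}

\subsection{Kazhdan tuples}
Let $\Gamma$ be a property (T) group with generators $g_1,\dots,g_k$. There is $\kappa\geq1$ such that, in any unitary representation $\pi$ of $\Gamma$, every vector $\xi$ is within $\kappa\max_j\|\pi(g_j)\xi-\xi\|$ of an invariant vector. The image $x$ of $(g_1,\dots,g_k)$ under a homomorphism $\Gamma\to\sU(M)$ will be called a {\it Kazhdan tuple with constant $\kappa$}. It satisfies
\begin{equation}\label{gap}
\dist(b,x'\cap M)\leq\kappa\|[b,x]\|_2,\quad\text{for all }b\in M.
\end{equation}
If $x_i\subset M_i$ are Kazhdan tuples coming from the same generators of the same group, then $x=(x_i)$ is a Kazhdan tuple, and \eqref{gap} gives
\begin{equation}\label{commK}
\textstyle x'\cap\prod_\cU M_i=\prod_\cU(x_i'\cap M_i).
\end{equation}

For $u\in\sU(M)$ and any finite tuple $x$ of unitaries in $M$, define
\[
\psi_M(u;x)=\sup_{w\in\sU(M)}\big(\|[u,w]\|_2-2\kappa\|[w,x]\|_2\big)\geq0.
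\]
The value of $\psi$ in an ultraproduct is the limit of its values on the coordinates.

\begin{lemma}\label{psi}
We have $\dist(u,(x'\cap M)'\cap M)\leq\psi_M(u;x)$. If $x$ is a Kazhdan tuple with constant $\kappa$ and $u\in(x'\cap M)'\cap M$, then $\psi_M(u;x)=0$.
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{avg}. For the second, note that $\|[u,w]\|_2\leq2\dist(w,x'\cap M)$ and apply \eqref{gap}.
\end{proof}

\subsection{Embedding results}
A separable tracial von Neumann algebra $M$ is {\it existentially closed} if the diagonal embedding $M\subset M^\omega$ extends to every separable tracial von Neumann algebra containing $M$. Part (1) below rests on the wreath-like product groups of \cite{CIOS21}. Parts (2) and (3) are also recorded in \cite[Theorem 6.1]{CDI22b}.

\begin{theorem}\label{known}
The following hold.
\begin{enumerate}
\item \emph{\cite[Theorem A]{CDI22a}} Every separable tracial von Neumann algebra embeds into a II$_1$ factor generated by a Kazhdan tuple.
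\item \emph{\cite{FGHS16}} Every separable tracial von Neumann algebra embeds into an existentially closed II$_1$ factor.
\item \emph{\cite{Go18}} A property (T) subfactor $P$ of an existentially closed factor $M$ satisfies $(P'\cap M)'\cap M=P$.
\item \emph{\cite{JNVWY20}} There is a non-embeddable separable II$_1$ factor.
\end{enumerate}
\end{theorem}

\section{A Class of Property (T) II$_1$ Factors}

In this section we construct the factors used in both counterexamples.

\begin{definition}
Let $\mathcal K$ be the class of II$_1$ factors $P$ which are generated by a Kazhdan tuple $p$ and contain a Kazhdan tuple $q$ such that $q'\cap P\cong R$.
\end{definition}

Being generated by a representation of a Kazhdan group, every member of $\mathcal K$ has property (T).

\begin{proposition}\label{examples}
We have $L({\rm SL}_9(\mathbb Z[1/2]))\in\mathcal K$. Moreover, every separable tracial von Neumann algebra embeds into a member of $\mathcal K$.
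\end{proposition}

\begin{proof}
By \cite{EJ10}, the elementary group ${\rm EL}_n(\mathfrak r)$ has property (T) for every $n\geq3$ and every finitely generated unital ring $\mathfrak r$. Put $\mathfrak o=\mathbb Z[1/2]$. Then $G={\rm SL}_9(\mathfrak o)={\rm EL}_9(\mathfrak o)$ has property (T), and it is icc since $9$ is odd. Let $\mathfrak r$ be the ring of upper triangular $2\times2$ matrices over $\mathfrak o$. Left multiplication on $\mathfrak r^3\cong\mathfrak o^9$ realizes $H={\rm EL}_3(\mathfrak r)$ as a property (T) subgroup of $G$.

Suppose that $g\in G$ commutes with a finite index subgroup of $H$. For $r\in\mathfrak r$ and $j\neq l$, it commutes with $(1+re_{jl})^n=1+nre_{jl}$ for some $n\geq1$, and hence with $re_{jl}$. These elements generate the ring $\mathbb M_3(\mathfrak r)$. So $g$ commutes with $H$ and is the right multiplication by a unit $\left(\begin{smallmatrix}a&b\\0&c\end{smallmatrix}\right)$ of $\mathfrak r$. The determinant of this map is $(ac^2)^3$, so it lies in $G$ exactly when $a=c^{-2}$.

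It follows that $L(H)'\cap L(G)=L(Z)$, where $Z\cong\mathfrak o\rtimes\mathfrak o^\times$ and $c\in\mathfrak o^\times$ acts as multiplication by $c^3$. The group $Z$ is metabelian. It is icc, since non-zero elements of $\mathfrak o$ have infinite orbits and $c^3\neq1$ for $c\neq1$. Thus $L(Z)\cong R$ by \cite{Co76}, and $L(G)\in\mathcal K$.

If $P_1$ is a II$_1$ factor generated by a Kazhdan tuple, then $L(G)\ot P_1$ and $L(H)\ot P_1$ are generated by Kazhdan tuples, and the relative commutant is again $L(Z)$. The second assertion follows from Theorem \ref{known}(1).
\end{proof}

\begin{notation}\label{not}
Let $\rho_j$ be a non-trivial irreducible representation of ${\rm SL}_3(\mathbb Z/\ell_j\mathbb Z)$, where $\ell_j$ is the $j$-th prime. These groups are perfect, so $\dim\rho_j\geq2$. Since ${\rm SL}_3(\mathbb Z)$ maps onto the product of the first $n$ of them, $\rho_1\otimes\dots\otimes\rho_n$ is an irreducible representation of ${\rm SL}_3(\mathbb Z)$. Hence $R$ is generated by matrix subfactors $F_1\subset F_2\subset\cdots$, each generated by the image of one fixed generating $k$-tuple of ${\rm SL}_3(\mathbb Z)$.

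Given $P\in\mathcal K$, we fix $p,q$ and write $A=q'\cap P$. Let $A_n\subset A$ correspond to $F_n\subset R$. For $\mathbf n=(n_i)\in\mathbb N^I$, put $A_{\mathbf n}=\prod_\cU A_{n_i}\subset A^\cU$. Let $y_{\mathbf n}\subset A_{\mathbf n}$ be the Kazhdan $k$-tuple whose coordinates are the above generators of $A_{n_i}$. We use one constant $\kappa$ for $p$, $q$ and all $y_{\mathbf n}$.
\end{notation}

\section{Matrix Subalgebras and Saturation}

In this section we compare two presentations of the same ultraproduct. In the first, each $A_{\mathbf n}$ has finite dimensional coordinates. We show that this fails for some $\mathbf n$ in any presentation where $p$ has its coordinates in saturated factors.

\begin{theorem}\label{overspill}
Let $P\in\mathcal K$, and let $D\supset P$ be a II$_1$ factor with $(P'\cap D)'\cap D=P$. Assume that $\mathcal D=D^\cU$ is identified with $\prod_\cU(B_i\ot R_i)$, where $B_i=C_i^\omega$ for a II$_1$ factor $C_i$, and $R_i$ is $\mathbb C$ or a copy of $R$. Assume also that $p\subset\mathcal B:=\prod_\cU B_i$.

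Then there are $\mathbf n\in\mathbb N^I$ and sequences $(u_{i,m})_{m\geq1}\subset\sU(B_i)$ such that
\begin{enumerate}
\item for each $i$, $u_{i,m}$ converges weakly to some $a_i\in B_i$ with $\|a_i\|_2^2\leq1/2$;
\item for every $(m_i)\in\mathbb N^I$, the unitary $(u_{i,m_i})_i$ is within $1/50$ of $A_{\mathbf n}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Relations \eqref{comm} and \eqref{commK}, applied in $D^\cU$, give
\begin{equation}\label{bic}
(p'\cap\mathcal D)'\cap\mathcal D=P^\cU,\qquad q'\cap P^\cU=A^\cU,\qquad(y_{\mathbf n}'\cap\mathcal D)'\cap\mathcal D=A_{\mathbf n}.
\end{equation}
The algebra $\mathcal B$ is the relative commutant of $\prod_\cU R_i$ and contains $p$. So it contains the bicommutant $P^\cU$ of $p$. In particular, every unitary of $P^\cU$ can be represented by unitaries of the $B_i$. In the rest of the proof, coordinates refer to this second presentation. Represent $p=(p_i)$ and $q=(q_i)$ in this way, and write $\psi_i=\psi_{B_i\ot R_i}$.

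Put $\eta=1/100$ and $\delta=\eta/(8\kappa^2)$. Call a finite or infinite sequence $(u_m)$ in $\sU(B_i)$ {\it admissible} if there is $x\in\sU(B_i)^k$ such that
\begin{enumerate}
\item[(a)] $\psi_i(x_j;p_i)\leq\delta$ and $\|[x_j,q_i]\|_2\leq\delta$, for all $j$;
\item[(b)] $\psi_i(u_m;x)\leq\eta$, for all $m$;
\item[(c)] $|\tau(u_m^*u_l)|\leq1/2$, for all $m\neq l$.
\end{enumerate}
Given a sequence $(u_{i,m})_m$ for most $i$, a {\it selection} is an element of $\mathcal B$ of the form $(u_{i,m_i})_i$.

\begin{claim}\label{near}
If $(u_{i,m})_m$ is admissible for most $i$, then there is $\mathbf n$ such that every selection is within $2\eta$ of $A_{\mathbf n}$.
\end{claim}

\noindent{\it Proof of the claim.}
The witnessing tuples define $x\in\sU(\mathcal B)^k$. By (a) and Lemma \ref{psi}, $b_j=E_{P^\cU}(x_j)$ satisfies $\|x_j-b_j\|_2\leq\delta$. As $q\subset P^\cU$, we also have $\|[b_j,q]\|_2\leq\delta$. So \eqref{gap} gives $\dist(x_j,A^\cU)\leq2\kappa\delta$. Choose $\mathbf n$ such that $A_{\mathbf n}$ contains every $E_{A^\cU}(x_j)$. A unitary $w\in A_{\mathbf n}'\cap\mathcal D$ then satisfies $\|[w,x]\|_2\leq4\kappa\delta$. By (b), every selection $u$ satisfies
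\[
\|[u,w]\|_2\leq\eta+8\kappa^2\delta=2\eta.
\]
Since $A_{\mathbf n}$ equals its bicommutant in $\mathcal D$, the claim follows from \eqref{avg}.
\hfill$\blacksquare$

\begin{claim}\label{long}
For most $i$, there are arbitrarily long admissible sequences in $B_i$.
\end{claim}

\noindent{\it Proof of the claim.}
The one-term sequence $(1)$ is admissible. If the claim fails, then for most $i$ there is an admissible sequence $(u_{i,m})_{m\leq s_i}$ of maximal finite length $s_i\geq1$. Let $\mathbf n$ be given by Claim \ref{near}, and represent $y_{\mathbf n}=(y_i)$.

We first move these sequences into $A_{\mathbf n}$. Choose $\tilde u_{i,m}\in\sU(B_i)$ which minimizes, up to $\varepsilon_i$, the function
\[
v\mapsto\psi_i(v;y_i)+\max(\|v-u_{i,m}\|_2-4\eta,0).
\]
Every selection of $(u_{i,m})$ is within $4\eta$ of a unitary of $A_{\mathbf n}$. By Lemma \ref{psi} and \eqref{bic}, the infima therefore tend to $0$ along every choice of $(m_i)$. So every selection of $(\tilde u_{i,m})$ lies in $A_{\mathbf n}$ and is within $4\eta$ of the corresponding selection of $(u_{i,m})$.

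The relative commutant of a matrix subfactor of $A$ is a II$_1$ factor. Working in the coordinates of $A^\cU$, we can thus find $g,h\in\sU(A^\cU)$ such that
\[
\tau(a\,gbg^*)=\tau(a)\tau(b),\qquad[a,gbg^*]=0,\qquad\tau(h^*a\,gbg^*)=0,
\]
for all $a,b\in A_{\mathbf n}$. Choose $\mathbf r\geq\mathbf n$ with $g,h\in A_{\mathbf r}$. Represent $g=(g_i)$ and $h=(h_i)$ by unitaries of $B_i$, and define
\[
v_{i,m}=\tilde u_{i,m}\,g_i\tilde u_{i,m}g_i^*\quad\text{for }m\leq s_i,\qquad v_{i,s_i+1}=h_i.
\]
Use a representative of $y_{\mathbf r}$ as the witnessing tuple. Since $y_{\mathbf r}\subset A^\cU$, the quantities in (a) tend to $0$. Every selection of $(v_{i,m})$ lies in $A_{\mathbf r}$, so the quantity in (b) tends to $0$ along every selection.

Finally, let $v,v'$ be selections whose indices differ for most $i$. If one of them is the selection $h$, then $\tau(v^*v')=0$. Otherwise, the corresponding selections $\tilde u,\tilde u'$ give
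\[
|\tau(v^*v')|=|\tau(\tilde u^*\tilde u')|^2\leq(1/2+8\eta)^2<1/2.
\]
As the selections were arbitrary, $(v_{i,m})_{m\leq s_i+1}$ is admissible for most $i$. This contradicts the maximality of $s_i$.
\hfill$\blacksquare$

\medskip
Fix $i$ as in Claim \ref{long}. The supremum defining $\psi_i$ may be taken over the union of the groups $\sU(B_i\otimes F)$, where $F$ runs through an increasing generating sequence of matrix subfactors of $R_i$. For each fixed $F$, the supremum over $\sU(B_i\otimes F)$ is a definable predicate of $B_i$. Hence (a)--(c) amount to countably many closed conditions, evaluated in $B_i$, on the variables $x,u_1,u_2,\dots$. By Claim \ref{long} they are finitely satisfiable. Since $B_i=C_i^\omega$ is countably saturated, it contains an infinite admissible sequence $(u_{i,m})_m$.

After passing to a subsequence, we may assume that $u_{i,m}\to a_i$ weakly. Then $\|a_i\|_2^2=\lim_m\lim_l\tau(u_{i,m}^*u_{i,l})\leq1/2$. For the remaining $i$, take any weakly null sequence of unitaries. This gives (1), and Claim \ref{near} gives (2).
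\end{proof}

\section{Elementary Equivalence of Tensor Products}

We are now ready to solve the first problem.

\begin{theorem}\label{tensor}
If $P\in\mathcal K$, then $P\ot R\not\equiv P^\omega\ot R$.
\end{theorem}

\begin{proof}
Suppose otherwise, and identify
\[
\mathcal D=(P\ot R)^\cU=(P^\omega\ot R)^\cU.
\]
We call these the first and the second presentation. The symbols $p$, $q$ and $A_{\mathbf n}$ refer to the copy of $P$ in the first presentation.

In the second presentation, $p$ lies in $\prod_\cU(P^\omega\otimes F_{l_i})$ for some $(l_i)$. Put $B_i=P^\omega\otimes F_{l_i}=(P\otimes F_{l_i})^\omega$ and $R_i=F_{l_i}'\cap R$, so that $P^\omega\ot R=B_i\ot R_i$. Theorem \ref{overspill}, applied to $D=P\ot R$, provides $\mathbf n$, $(u_{i,m})$ and $(a_i)$.

Let $\mathcal R=(1\otimes R)^\cU$, taken in the second presentation. Let $p^\sharp$ be the copy of the generating tuple of $P\subset P^\omega$, also taken in the second presentation. By \eqref{commK}, $P'\cap P^\omega=\mathbb C$, and hence $(p^\sharp)'\cap\mathcal D=\mathcal R$.

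In the first presentation, $p^\sharp$ lies in $\prod_\cU(P\otimes F_{r_i})$ for some $(r_i)$. Any two unital copies of a matrix algebra in a II$_1$ factor are unitarily conjugate. So $A_{n_i}$ can be conjugated into $1\otimes(F_{r_i}'\cap R)$ inside $P\ot R$. We obtain $g\in\sU(\mathcal D)$ with
\begin{equation}\label{move}
gA_{\mathbf n}g^*\subset(p^\sharp)'\cap\mathcal D=\mathcal R.
\end{equation}

Now write $g=(g_i)$ in the second presentation, and consider the maps
\[
T_i:B_i\to L^2(R),\qquad T_i(b)=E_{1\otimes R}(g_ibg_i^*).
\]
If $g_i$ is replaced by an element of some $P^\omega\otimes F_r$, this map is normal and has finite rank. By Kaplansky's density theorem, $T_i$ is a limit of such maps, uniformly on the unit ball. Hence $\|T_i(u_{i,m})-T_i(a_i)\|_2\to0$ as $m\to\infty$. Since $\|T_i(a_i)\|_2\leq\|a_i\|_2<3/4$, we can choose $m_i$ with $\|T_i(u_{i,m_i})\|_2\leq3/4$.

Thus $u=(u_{i,m_i})$ satisfies $\|E_{\mathcal R}(gug^*)\|_2\leq3/4$. On the other hand, $u$ is within $1/50$ of $A_{\mathbf n}$, so \eqref{move} gives $\|E_{\mathcal R}(gug^*)\|_2\geq49/50$. This is a contradiction.
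\end{proof}

Combining this with Proposition \ref{examples} and Lemma \ref{LS}, we obtain separable examples.

\begin{corollary}\label{tensorsep}
There are separable II$_1$ factors $M\equiv M_1$ such that $M\ot R\not\equiv M_1\ot R$. One can take $M=L({\rm SL}_9(\mathbb Z[1/2]))$. One can also take $M$ to be a property (T) factor containing any prescribed separable tracial von Neumann algebra.
\end{corollary}

\section{Rigidity Results for Ultrapowers of Free Products}

To apply Theorem \ref{overspill} to a free product, we need to move a Kazhdan tuple into the ultrapower of one free factor. In this section we do so for tuples which generate a non-embeddable factor. Separability is assumed only where it is stated.

We use two standard consequences of the decomposition into reduced words. First, $L^2(K*K')\ominus L^2(K)$ is a multiple of the coarse $K$-bimodule $L^2(K)\otimes L^2(K)$. Second, the $K$-$K'$-bimodule $L^2(K*_NK')$ has the form $L^2(K)\otimes_N\mathcal L$ for an $N$-$K'$-bimodule $\mathcal L$.

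\begin{lemma}\label{NE}
Let $N\subset K\subset\tilde K$ and $K_1\subset\tilde K$ be tracial von Neumann algebras, with $N$ embeddable. Let $\mathcal H\subset L^2(\tilde K)$ be a $K$-$K_1$-subbimodule which embeds into $L^2(K)\otimes_N\mathcal L$ for some $N$-$K_1$-bimodule $\mathcal L$. Let $S\subset K^\cU$ be a separable non-embeddable factor and $\theta:S\to K_1^\cU$ a unital $*$-homomorphism.

If $v=(v_i)\in\tilde K^\cU$ satisfies $sv=v\theta(s)$ for all $s\in S$, then the projections $\xi_i$ of $v_i$ onto $\mathcal H$ satisfy $\lim\|\xi_i\|_2=0$.
\end{lemma}

\begin{proof}
Assume that $\lim\|\xi_i\|_2>0$. The left action of $K$ on $L^2(K)\otimes_N\mathcal L$ extends to a normal action of $\langle K,e_N\rangle$ which commutes with the right action of $K_1$. Let $\varphi_i=\Tr(T_i\,\cdot\,)$ be the normal state on $\langle K,e_N\rangle$ defined by $\xi_i/\|\xi_i\|_2$.

For a unitary $s=(s_i)\in S$ we have $\|s_i\xi_i-\xi_i\theta(s)_i\|_2\to0$, and hence $\|s_iT_is_i^*-T_i\|_1\to0$. Moreover, $\|x\xi_i\|_2\leq\|v_i\|\,\|x\|_2$ for all $x\in K$. So $s\mapsto\lim\varphi_i(s_i)$ is a well-defined normal tracial state on $S$, and it must equal $\tau$.

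Let $e_i$ be the projection $r\mapsto1_{(r,\infty)}(T_i)$ in $\mathcal N=\langle K,e_N\rangle\ot L^\infty(0,\infty)$. For the trace $\Tr\otimes\int dr$, the projection $e_i$ has trace $1$, and $e_ix$ has trace $\varphi_i(x)$ for $x\in K$. By \cite[Lemma 1.2.6]{Co76} and the Powers--St\o rmer inequality,
\[
\|s_ie_is_i^*-e_i\|_2^2\leq2\|s_iT_is_i^*-T_i\|_1^{1/2}\to0.
\]
Therefore $s\mapsto(e_is_ie_i)$ is a trace preserving embedding of $S$ into $\prod_\cU e_i\mathcal Ne_i$. This ultraproduct is embeddable, a contradiction.
\end{proof}

Applying the lemma to coarse bimodules gives the following consequence. For any tracial $K,K'$ and any separable non-embeddable factor $S$,
\begin{equation}\label{mal}
S\subset K^\cU\quad\Longrightarrow\quad S'\cap(K*K')^\cU\subset K^\cU.
\end{equation}

The next proof uses a variant of the free product deformation of \cite{IPP05}.

\begin{theorem}\label{locate}
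Let $L$ be a II$_1$ factor, $N$ an embeddable tracial von Neumann algebra, and $K=L*N$. Let $S\subset K^\cU$ be a non-embeddable factor generated by a Kazhdan tuple, and assume that $S'\cap K^\cU$ is a factor. Then $u^*Su\subset L^\cU$ for some $u\in\sU(K^\cU)$.
\end{theorem}

\begin{proof}
Let $\tilde K=L*N*L(\mathbb Z/2\mathbb Z)$, and let $z$ be the canonical self-adjoint unitary generating the last free factor. Put $z_t=\exp(\sqrt{-1}\,\pi t(1-z)/2)$. Let $\alpha_t$ be the automorphism of $\tilde K$ which is the identity on $L$ and equals ${\rm Ad}(z_t)$ on $N*L(\mathbb Z/2\mathbb Z)$. Write $K_1=\alpha_1(K)=L\vee zNz$.

\begin{claim}\label{conj}
There is a unitary $v\in(K\vee K_1)^\cU$ with $sv=v\alpha_1(s)$ for all $s\in S$.
\end{claim}

\noindent{\it Proof of the claim.}
Let $x=(x_j)$ be a Kazhdan tuple generating $S$, with constant $\kappa_0$. Represent $x_j=(x_{i,j})_i$ by unitaries, and put
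\[
d_i(t)=\inf_{v\in\sU(\tilde K)}\max_j\|x_{i,j}v-v\alpha_t(x_{i,j})\|_2.
\]
Each $d_i$ is continuous, and $d_i(0)=0$.

Suppose that $\lim d_i(t_i)<1/\kappa_0$ for some $(t_i)$, and let $\theta=(\alpha_{t_i})\in{\rm Aut}(\tilde K^\cU)$. Apply property (T) to the representation given by $\xi\mapsto x_j\xi\theta(x_j)^*$ and take a polar decomposition. This yields a non-zero partial isometry $v_0\in\tilde K^\cU$ with $sv_0=v_0\theta(s)$ for all $s\in S$. By \eqref{mal}, $\mathcal C=S'\cap\tilde K^\cU=S'\cap K^\cU$ is a factor. Hence so is $\theta(\mathcal C)=\theta(S)'\cap\tilde K^\cU$.

Let $v$ be a maximal intertwining partial isometry. If $v$ were not unitary, factoriality would give $c\in\mathcal C$ and $c'\in\theta(\mathcal C)$ with $(1-vv^*)cv_0c'(1-v^*v)\neq0$. Its polar part could be added to $v$. So $v$ is unitary, and in particular $\lim d_i(t_i)=0$.

Thus no limit $\lim d_i(t_i)$ lies in $(0,1/\kappa_0)$. By the intermediate value theorem, $\lim d_i(1)=0$. The preceding argument now gives a unitary $v\in\tilde K^\cU$ with $sv=v\alpha_1(s)$ for all $s\in S$.

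It remains to locate $v$. Put $E=K\vee zKz=L*N*zLz*zNz$, so that $L^2(\tilde K)=L^2(E)\oplus L^2(E)z$. Since $E=(K\vee K_1)*zLz$, the $K$-$K_1$-bimodule $L^2(E)\ominus L^2(K\vee K_1)$ embeds into a multiple of the coarse one. Also, $E=K*_N(N\vee zKz)$ and $zK_1z\subset N\vee zKz$. So the $K$-$K_1$-bimodule $L^2(E)z$ has the form $L^2(K)\otimes_N\mathcal L$. Lemma \ref{NE}, applied to these two bimodules, shows that $v\in(K\vee K_1)^\cU$.
\hfill$\blacksquare$

\medskip
Next, let $\hat K=L*N_0*N_1*N_2$, where the $N_j$ are copies of $N$. Put $K_j=L\vee N_j$, and let $a^{(j)}\in K_j$ be the copy of $a\in K$. We identify $K\vee K_1$ with $K_0\vee K_1\subset\hat K$, so that $s^{(0)}v=vs^{(1)}$. Let $\sigma\in{\rm Aut}(\hat K)$ exchange $N_1$ and $N_2$. The unitary $v^*\sigma(v)$ intertwines $s^{(1)}$ with $s^{(2)}$, and $\hat K=(K_1\vee K_2)*N_0$. So Lemma \ref{NE} gives
\begin{equation}\label{three}
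v^*\sigma(v)\in(K_1\vee K_2)^\cU.
\end{equation}

For $j\neq l$, the map $a^{(j)}b^{(l)}\mapsto ae_Lb$ identifies the closed span of $K_jK_l$ with $L^2(\langle K,e_L\rangle)$. For $y\in K_0\vee K_1$, let $X(y)\in L^2(\langle K,e_L\rangle)$ be the projection of $y$ onto the closed span of $K_0K_1$.

\begin{claim}\label{kernel}
For $y\in K_0\vee K_1$, we have $X(y)\in\langle K,e_L\rangle$ and $\|X(y)\|\leq\|y\|$. Moreover,
\[
\|E_{K_1\vee K_2}(y^*\sigma(y))\|_2=\|X(y)^*X(y)\|_2.
\]
\end{claim}

\noindent{\it Proof of the claim.}
For $a,b\in K$ we have $\Tr(X(y)be_La^*)=\tau((a^{(0)})^*yb^{(1)})$. The left side is a matrix coefficient of $X(y)$ on $L^2(K)$, and the right side is at most $\|y\|\,\|a\|_2\|b\|_2$ in absolute value. This proves the first assertion.

For the second, we check that $E_{K_1\vee K_2}(y^*\sigma(y'))$ lies in the closed span of $K_1K_2$ and corresponds to $X(y)^*X(y')$, for all $y,y'\in K_0\vee K_1$. Both expressions are $\|\cdot\|_2$-continuous in each variable, so it suffices to consider elements of $L$ and reduced words in $K_0*_LK_1$.

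Suppose that $y$ or $y'$ contains a letter of $K_1\ominus L$ followed by a letter of $K_0\ominus L$. Then its image under $X$ is zero. When $y^*\sigma(y')$ is reduced, only the $K_0$-letters at the junction can interact, since the next letters belong to $K_1$ and to $K_2$. So each resulting word contains a letter of $K_0\ominus L$, and the expectation is zero too. In the remaining case, $y=a^{(0)}b^{(1)}$ and $y'=c^{(0)}d^{(1)}$. The expectation is then $(b^{(1)})^*E_L(a^*c)d^{(2)}$, which corresponds to $(ae_Lb)^*(ce_Ld)$.
\hfill$\blacksquare$

\medskip
Represent $v=(v_i)$ by unitaries of $K_0\vee K_1$, and put $T_i=X(v_i)X(v_i)^*$. Then $0\leq T_i\leq1$, and
\begin{equation}\label{dom}
\Tr(aT_ia^*)=\|X(a^{(0)}v_i)\|_2^2\leq\tau(a^*a),\quad\text{for all }a\in K.
\end{equation}
In particular $\Tr(T_i)\leq1$, while \eqref{three} and Claim \ref{kernel} give $\Tr(T_i^2)\to1$. Hence $\Tr(T_i)\to1$ and $\Tr(T_i-T_i^2)\to0$. Since $|1_{(1/2,1]}(t)-t|\leq2(t-t^2)$ on $[0,1]$, there are projections $f_i\in\langle K,e_L\rangle$ with $\|f_i-T_i\|_1\to0$. As $\langle K,e_L\rangle$ is a type II factor, we may arrange that $\Tr(f_i)=1$. Then $f_i=W_iW_i^*$ for a partial isometry $W_i$ with $W_i^*W_i=e_L$.

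The map $a\mapsto ae_L$ extends to a unitary from $L^2(K)$ onto $L^2(\langle K,e_L\rangle)e_L$. Let $\zeta_i\in L^2(K)$ correspond to $W_i$, so that $\Tr(af_i)=\tau(a\zeta_i\zeta_i^*)$ for $a\in K$. By \eqref{dom}, the functional $\tau-\Tr(T_i\,\cdot\,)$ on $K$ is positive, and its norm $1-\Tr(T_i)$ tends to $0$. Thus $\|\zeta_i\zeta_i^*-1\|_1\to0$. Writing $\zeta_i=|\zeta_i^*|u_i$ with $u_i\in\sU(K)$, we get $\|\zeta_i-u_i\|_2\to0$, and consequently
\[
\|T_i-u_ie_Lu_i^*\|_2\to0.
\]

Finally, let $s=(s_i)\in\sU(S)$. From $s^{(0)}v=vs^{(1)}$ we get $\|[s_i,X(v_i)]\|_2\to0$, and so $\|[s_i,T_i]\|_2\to0$. Therefore
\[
\sqrt2\,\dist(u_i^*s_iu_i,L)=\|[u_i^*s_iu_i,e_L]\|_2\to0,
\]
and $u=(u_i)$ satisfies the conclusion.
\end{proof}

\section{Elementary Equivalence of Free Products}

By Theorem \ref{known}(4) and Proposition \ref{examples}, the class $\mathcal K$ has non-embeddable members. By Theorem \ref{known}(2), each of them lies in an existentially closed factor. We now show that any such factor answers the second problem.

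\begin{theorem}\label{free}
Let $M$ be an existentially closed II$_1$ factor which contains a non-embeddable $P\in\mathcal K$. Then $M*N\not\equiv M^\omega*N$ for every embeddable tracial von Neumann algebra $N\neq\mathbb C$.
\end{theorem}

\begin{proof}
Put $L=M^\omega$. Suppose that the conclusion fails, and identify the II$_1$ factors
\[
\mathcal M=(M*N)^\cU=(L*N)^\cU.
\]
We view $P\subset M^\cU$, through the first presentation. By Theorem \ref{known}(3), $(P'\cap M)'\cap M=P$, so $P'\cap M$ is a factor. By \eqref{mal} and \eqref{commK}, $P'\cap\mathcal M=(P'\cap M)^\cU$ is a factor as well. Theorem \ref{locate} then allows us to assume, after composing the identification with an inner automorphism, that $P\subset L^\cU$.

\begin{claim}\label{equal}
$M^\cU=L^\cU$.
\end{claim}

\noindent{\it Proof of the claim.}
Since $M$ is existentially closed in $M\ot P$, there is a copy of $P$ in $M'\cap M^\omega$. Hence, given a finite subset of $M$, there are tuples in $M$ which commute with it up to any given error and match any finitely many moments of $p$ up to that error. The same is then true in $L$. Choosing such tuples coordinatewise, we see that every finite subset of $M^\cU$ commutes with a copy of $P$ in $M^\cU$, and likewise for $L^\cU$.

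Let $b\in M^\cU$, and let $S\subset M^\cU$ be a copy of $P$ commuting with $p$ and $b$. Two applications of \eqref{mal} give $S\subset P'\cap\mathcal M\subset L^\cU$ and then $b\in S'\cap\mathcal M\subset L^\cU$. The reverse inclusion follows in the same way, since $P$ lies in both algebras.
\hfill$\blacksquare$

\medskip
We can now apply Theorem \ref{overspill} with $D=M$, $B_i=L$ and $R_i=\mathbb C$. Let $\mathbf n$, $(u_{i,m})$ and $(a_i)$ be as in its conclusion.

The $M$-bimodule $L^2(M*N)\ominus L^2(M)$ is a non-zero multiple of the coarse one. So $M\subset M*N$ is irreducible of infinite index, and no corner of $M*N$ embeds into $M$ in the sense of \cite{Po03}. The same then holds for the finite index subfactor $A_{n_i}'\cap(M*N)$. By Popa's criterion \cite[Corollary 2.3]{Po03}, this subfactor contains a unitary whose expectation onto $M$ has $2$-norm at most $\varepsilon_i$. These unitaries define $w\in\sU(A_{\mathbf n}'\cap\mathcal M)$ with $E_{M^\cU}(w)=0$.

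Write $w=(w_i)$ with $w_i\in\sU(L*N)$, and put $\xi_i=w_i-E_L(w_i)$. By Claim \ref{equal}, $\|w_i-\xi_i\|_2\to0$. The vector $\xi_i$ lies in a multiple of the coarse $L$-bimodule, and $u_{i,m}\to a_i$ weakly. Therefore
\[
\lim_{m\to\infty}|\langle u_{i,m}\xi_iu_{i,m}^*,\xi_i\rangle|=|\langle a_i\xi_ia_i^*,\xi_i\rangle|\leq\|a_i\xi_i\|_2\leq\|a_i\|_2+\|w_i-\xi_i\|_2.
\]
So we can choose $(m_i)$ such that $u=(u_{i,m_i})$ satisfies $|\langle uwu^*,w\rangle|\leq3/4$.

However, $u$ is within $1/50$ of $A_{\mathbf n}$, which commutes with $w$. Hence $\|[u,w]\|_2\leq1/25$ and $|\langle uwu^*,w\rangle|\geq24/25$. This is a contradiction.
\end{proof}

As before, Lemma \ref{LS} yields separable examples.

\begin{corollary}\label{freesep}
For every separable embeddable tracial von Neumann algebra $N\neq\mathbb C$, there are separable II$_1$ factors $M\equiv M_1$ such that $M*N\not\equiv M_1*N$. The factor $M$ can be chosen existentially closed, independent of $N$, and containing any prescribed separable tracial von Neumann algebra.
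\end{corollary}

\section{Open Problems and Final Comments}

None of the above arguments uses the Continuum Hypothesis. The failure of the Connes embedding problem enters only in the free product results.

By \cite{FG23} and Theorem \ref{tensor}, tensoring with a separable amenable finite factor preserves elementary equivalence exactly when that factor is a matrix algebra. Our proof uses that $R$ is an inductive limit of matrix algebras, and it does not cover non-amenable tensor factors.

\begin{op}
Are there II$_1$ factors $M\equiv M_1$ with $M\ot L(\mathbb F_2)\not\equiv M_1\ot L(\mathbb F_2)$?
\end{op}

In Corollary \ref{freesep}, we do not claim that $M_1$ is existentially closed. The infinitely generic factors of \cite{FGHS16} are existentially closed and pairwise elementarily equivalent, which suggests the following question.

\begin{op}
If $M$ and $M_1$ are infinitely generic, is $M*R\equiv M_1*R$?
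\end{op}

\end{document}
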